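\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bi}{\bar{i}}
\newcommand{\bj}{\bar{j}}
\newcommand{\bn}{\bar{n}}
\newcommand{\bo}{\bar{1}}
\newcommand{\bM}{\bar{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\ddb}{\tfrac{\sqrt{-1}}{2}\partial\bar{\partial}}
\newcommand{\detH}{\det\nolimits_H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Complex Monge-Amp\`ere Type Equation]
{A Short Proof of the Guan-Li Theorem on a Complex Monge-Amp\`ere Type Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

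\begin{abstract}
Guan and Li proved that the Dirichlet problem for
$\chi_u^n=\psi\,\chi_u\wedge\omega^{n-1}$ on a compact Hermitian manifold
has a smooth solution whenever it has a $C^2$ subsolution. We give a short
proof. The equation is differentiated along holomorphic vector fields whose
normal component is prescribed to first order at a boundary point, so that one
lemma yields both the mixed and the double normal estimate. The global
estimates use only ordinary partial derivatives, and neither torsion nor
curvature appears.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,\omega)$ is a connected compact Hermitian manifold, $n\geq2$,
whose boundary $\partial M$ is smooth and possibly empty. Fix a smooth real
$(1,1)$ form $\chi$ on $\bM=M\cup\partial M$, write $\chi_u=\chi+\ddb u$, and
call $u$ {\em admissible} if $\chi_u>0$. Our subject is the problem
\begin{equation}\label{dp}
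\chi_u^n=\psi\,\chi_u\wedge\omega^{n-1}\;\;\mbox{in $\bM$},\qquad
u=\varphi\;\;\mbox{on $\partial M$},
\end{equation}
where $\psi>0$. The equation belongs to a family, studied by Fang, Lai and
Ma~\cite{FLM}, which also contains the equation of
Donaldson~\cite{Donaldson}. Guan and Li~\cite{GL} solved \eqref{dp} with no
condition on the shape of the boundary. The purpose of this paper is to give a
simpler proof of their result.

The global estimates come first. They assume the cone condition of
\cite{SW,FLM}: some admissible $\ul u\in C^2(\bM)$ satisfies
$n\chi_{\ul u}^{n-1}>\psi\omega^{n-1}$ on $\bM$. By compactness this means
that, for some $\epsilon>0$,
\begin{equation}\label{cone}
\chi_{\ul u}-\epsilon\omega>0,\qquad
n(\chi_{\ul u}-\epsilon\omega)^{n-1}\geq\psi\,\omega^{n-1}.
\end{equation}

\begin{theorem}\label{thm-global}
Let $0<\psi\in C^2(\bM)$ and assume \eqref{cone}. Every admissible solution
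$u\in C^4(M)\cap C^2(\bM)$ of \eqref{dp} satisfies
\begin{align}
\max_{\bM}|\nabla u|&\leq C_1\big(1+\max_{\partial M}|\nabla u|\big),\label{C1}\\
\max_{\bM}|\Delta u|&\leq C_2\big(1+\max_{\partial M}|\Delta u|\big),\label{C2}
\end{align}
with the boundary terms omitted if $M$ is closed. Both constants depend on
$(M,\omega,\chi)$, $\epsilon$, $|u|_{C^0}$ and $|\ul u|_{C^2}$. Beyond these,
$C_1$ depends on $|\psi|_{C^1}$ and $\inf\psi$, while $C_2$ depends on
$|\psi^{\frac1{n-1}}|_{C^{1,1}}$ and, if $\partial M\neq\emptyset$, on either
one of $\inf_{\partial M}\psi$ and $|\varphi|_{C^2}$.
\end{theorem}

The main result is Theorem~1.2 of \cite{GL}, which we prove in full.

\begin{theorem}\label{thm-main}
Let $\partial M\neq\emptyset$, $\varphi\in C^\infty(\partial M)$ and
$0<\psi\in C^\infty(\bM)$. Assume that an admissible $\ul u\in C^2(\bM)$
satisfies
\begin{equation}\label{sub}
\chi_{\ul u}^n\geq\psi\,\chi_{\ul u}\wedge\omega^{n-1}\;\;\mbox{in $\bM$},
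\qquad \ul u=\varphi\;\;\mbox{on $\partial M$}.
\end{equation}
Then \eqref{dp} has exactly one admissible solution $u\in C^\infty(\bM)$, and
$|u|_{C^2(\bM)}$ is bounded in terms of $|\ul u|_{C^2(\bM)}$ and the data
$M,\omega,\chi,\psi,\varphi$.
\end{theorem}

For the complex Monge-Amp\`ere equation the corresponding theorem is due to
Caffarelli, Kohn, Nirenberg and Spruck~\cite{CKNS} on strongly pseudoconvex
domains, to Guan~\cite{Guan} on general domains, and to Guan and
Li~\cite{GL10} on Hermitian manifolds. Guan and Sun~\cite{GSun} extended the
method of \cite{GL} to the rest of the family in \cite{FLM}. More general
equations are treated by Sz\'ekelyhidi~\cite{Sz} on closed manifolds, and by
Feng, Ge and Zheng~\cite{FGZ} and Yuan~\cite{Yuan} on manifolds with boundary.
In that generality the gradient is usually bounded by a blow-up argument. A
recent alternative on closed manifolds, due to Guo and Song~\cite{GuoSong},
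uses a stability estimate. Neither tool is needed here.

Our main simplification is at the boundary. The proofs in \cite{GL,GSun},
following \cite{CKNS}, differentiate along vector fields which are not
holomorphic. This produces second derivatives of $u$ which the equation does
not control, and they must be absorbed by adding squares of first derivatives
to the barriers. We avoid these terms altogether. Since every real linear
function on $\mathbb C^n$ is the real part of a complex linear one, the normal
component of a {\em holomorphic} affine field can be prescribed to first order
at a point of any hypersurface. One choice of normal component gives the mixed
estimate, and another gives the double normal estimate. Both are thus cases of
Lemma~\ref{lem-bdry}.

Approximately tangential affine fields go back to Caffarelli, Nirenberg and
Spruck~\cite{CNS} in the real case. They are used by Dinew and
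Sroka~\cite{DS}, following Krylov, for the complex Monge-Amp\`ere equation, and
by Ma, Wu and Zhu~\cite{MWZ} for the octonionic one. Our fields need not be
tangential and need not preserve the equation. The barrier is a variant of
those in \cite{GSp,Guan}. As in \cite{GL}, the double normal estimate starts
from Trudinger's idea~\cite{Trudinger} of working at the worst boundary point.

In the interior we use the weight of \cite{GSun}, whose antecedents include
\cite{Cherrier,Blocki09,GL}. We apply it to a single first or second partial
derivative of $u$, as B\l ocki~\cite{Blocki12} does for second derivatives in
the K\"ahler case. No commutation formulas are then required, and the gradient
estimate needs no division into cases.

\begin{remark}\label{rem-diff}
Theorem~\ref{thm-global} differs from Theorem~1.1 in the arXiv version of
\cite{GL} in two respects. Neither affects Theorem~\ref{thm-main}.

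(a) The cone condition is printed there as
$n\chi_{\ul u}^{n-1}>(n-1)\psi\chi_{\ul u}\wedge\omega^{n-2}$. This is the
condition for Donaldson's equation (see \cite{GSun}), and it does not imply
\eqref{C2}. We use the condition belonging to \eqref{dp}. The dependence on
$\epsilon$ is also necessary; see Remark~\ref{rem-ex}.

(b) Neither $\inf_{\partial M}\psi$ nor $\varphi$ is listed there among the
quantities on which $C_2$ depends. The proof, however, uses
$\Delta\log\psi\geq-C\psi^{-1/(n-1)}$, which is not uniform in $t\to0$ when
$\psi^{1/(n-1)}=t+\mathrm{dist}(\cdot,\partial M)$ near $\partial M$. We do not
know whether both quantities can be dropped. For fixed boundary data, and on
closed manifolds, our $C_2$ is independent of $\inf\psi$ and of $C_1$, as
asserted in \cite{GL}.
\end{remark}

Section~\ref{sec-pre} contains two lemmas on the linearized operator. We prove
\eqref{C1} in Section~\ref{sec-grad} and \eqref{C2} in Section~\ref{sec-lap}.
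The boundary estimate occupies Section~\ref{sec-bdry}, and
Section~\ref{sec-exist} completes the proof of Theorem~\ref{thm-main}. Apart
from linear elliptic theory, the only result we quote is the Evans-Krylov
estimate.

\section{Preliminaries}\label{sec-pre}

Subscripts on functions and on components of forms denote ordinary partial
derivatives. We use a fixed finite holomorphic atlas of $\bM$, modified only by
linear or quadratic substitutions with bounded coefficients. The letters $c,C$
denote positive constants depending only on the quantities allowed in the
estimate being proved.

Write $\omega=\frac{\sqrt{-1}}2g_{i\bj}dz_i\wedge d\bar z_j$, and put
$\Delta=g^{i\bj}\partial_i\bar\partial_j$,
\[ \fg_{i\bj}=\chi_{i\bj}+u_{i\bj},\qquad W=g^{i\bj}\fg_{i\bj},\qquad h=\psi/n. \]
The equation and its linearization are
\begin{gather}
\log\det\fg_{i\bj}-\log W=\log h+\log\det g_{i\bj},\label{eq}\\
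Lv=F^{i\bj}v_{i\bj},\qquad F^{i\bj}=\fg^{i\bj}-W^{-1}g^{i\bj}.\notag
\end{gather}
Let $\cF=F^{i\bj}g_{i\bj}$. Coordinates are {\em adapted} at a point if
$g_{i\bj}=\delta_{ij}$ and $\fg_{i\bj}=\lambda_i\delta_{ij}$ there, with
$\lambda_1\geq\dots\geq\lambda_n$. Then $F^{i\bj}=F_i\delta_{ij}$ and
\[ F_i=\frac{W-\lambda_i}{\lambda_iW}>0,\qquad \sum F_i\lambda_i=n-1,\qquad
   h\leq\lambda_2\cdots\lambda_n=\frac{hW}{\lambda_1}\leq\psi. \]
Since $\cF\geq F_n\geq1/(2\lambda_n)$, we obtain
\begin{equation}\label{F}
\cF\geq\tfrac12\psi^{-\frac1{n-1}},\qquad \lambda_2\leq\psi\,(2\cF)^{n-2}.
\end{equation}
In particular, bounded terms can be absorbed into $C\cF$. In the other
direction,
\begin{equation}\label{unif}
W\leq N\quad\Longrightarrow\quad \lambda_n\geq hN^{2-n}
\;\;\mbox{and}\;\; hN^{-n}\leq F_i\leq N^{n-2}/h.
\end{equation}

For any complex matrix $B$ the Cauchy-Schwarz inequality gives
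$|\tr B|^2\leq W\sum|B_{i\bi}|^2/\lambda_i$, and so
\begin{equation}\label{conc}
\sum_{i,j}\frac{|B_{i\bj}|^2}{\lambda_i\lambda_j}-\frac{|\tr B|^2}{W^2}
\geq\sum_{i,j}F_i\frac{|B_{i\bj}|^2}{\lambda_j}\geq0.
\end{equation}
For Hermitian $B$ the left side is minus the second derivative of
$\log\det-\log\tr$ in the direction $B$. This function is therefore concave on
positive matrices.

For a complex hyperplane $H\subset T^{1,0}\bM$, let $\detH$ and $\tr_H$ be the
determinant and trace, relative to $\omega$, of the restriction of a form to
$H$. Condition \eqref{cone} says that $B=\chi_{\ul u}-\epsilon\omega$ is
positive and that $\detH B\geq h$ for all $H$. Set
$\eta=\ul u-u-\min(\ul u-u)$. In adapted coordinates,
\begin{equation}\label{Leta}
L\eta=\epsilon\cF+\sum F_iB_{i\bi}-(n-1)\geq\epsilon\cF-(n-1).
\end{equation}
The next lemma is a form of one in \cite{FLM,GL}.

\begin{lemma}\label{lem-cone}
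Assume \eqref{cone}. There is $N=N(n,\epsilon,\sup\psi)$ such that $W\leq N$
at every point where $L\eta\leq\frac\epsilon2\cF$.
\end{lemma}

\begin{proof}
At such a point $\cF\leq C$ by \eqref{Leta}, so $\lambda_2\leq C$ by \eqref{F}.
Hence $q=\lambda_1/W\geq1-C/W$. We have $F_i\geq q/\lambda_i$ for $i\geq2$ and
$\lambda_2\cdots\lambda_n=h/q$, while $\prod_{i\geq2}B_{i\bi}\geq h$ by
Hadamard's inequality. The arithmetic-geometric mean inequality gives
\[ \sum_{i\geq2}F_iB_{i\bi}\geq(n-1)q^{\frac n{n-1}}\geq(n-1)q^2\geq n-1-\frac CW. \]
Now \eqref{Leta} yields $\frac\epsilon2\cF\leq C/W$, and $\cF\geq c$ by \eqref{F}.
\end{proof}

\begin{lemma}\label{lem-hol}
If $Z=Z^k\partial_k$ is a local holomorphic vector field whose coefficients and
their first derivatives are bounded by $K$, then $|L(Zu)|\leq CK\cF$.
\end{lemma}

\begin{proof}
As $Z$ is holomorphic,
\[ L(Zu)=Z^kF^{i\bj}u_{i\bj k}+Z^k_iF^{i\bj}u_{k\bj}. \]
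Replacing $u_{i\bj}$ by $\fg_{i\bj}$ on the right costs at most $CK\cF$. In
adapted coordinates $F^{i\bj}\fg_{k\bj}=F_i\lambda_i\delta_{ik}$ is bounded. By
\eqref{eq}, so is
\[ F^{i\bj}\fg_{i\bj k}=\partial_k\log(h\det g)
   +W^{-1}(\partial_kg^{i\bj})\,\fg_{i\bj}. \qedhere \]
\end{proof}

The next two sections use the weight $\phi=Ae^\eta\geq A$, where $A\geq1$ is to
be chosen. It satisfies
\[ \phi_i=\phi\eta_i,\qquad L\phi=\phi\,(L\eta+E),\qquad
   E:=F^{i\bj}\eta_i\eta_{\bj}. \]
Until $A$ is fixed, the constants $C$ do not depend on it.

\section{The gradient estimate}\label{sec-grad}

Let $|\partial u|^2=g^{i\bj}u_iu_{\bj}$. To prove \eqref{C1} it suffices to
bound $G=|\partial u|(p)$ when $e^\phi|\partial u|^2$ has its maximum at an
interior point $p$. We may assume that $G$ is large, and in particular that
$|\partial\eta|(p)\leq2G$.

In coordinates adapted at $p$, take the constant field
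$Z=G^{-1}\sum u_{\bar k}(p)\partial_k$, and set $w=Zu$ and
$\Theta=\phi-\log|Z|_g^2$. Then $|w|\leq|Z|_g|\partial u|$, with equality at
$p$, where $w=G$. Thus $\log|w|^2+\Theta$ has a local maximum at $p$. There
$w_i+\ol{w_{\bi}}=-G\Theta_i$, and hence
\[ L\log|w|^2=2\re\Big(\frac{Lw}G-\sum F_i\frac{w_iw_{\bi}}{G^2}\Big)
   \geq\frac2G\re\Big(Lw+\sum F_i\Theta_iw_{\bi}\Big). \]
We have $|Lw|\leq C\cF$ by Lemma~\ref{lem-hol}. Also
$|w_{\bi}|=|Z^ku_{k\bi}|\leq\lambda_i+C$ and $|\Theta_i|\leq\phi|\eta_i|+C$.
Dividing the inequality $L(\log|w|^2+\Theta)\leq0$ by $\phi$, we find
\[ L\eta+E\leq\frac CA\cF+\frac CG\sum F_i|\eta_i|+R,\qquad
   R:=\frac2G\sum F_i\lambda_i|\eta_i|. \]
The middle term on the right is at most $\frac12E+CG^{-2}\cF$. Fix $A$ large.
For large $G$ we obtain
\begin{equation}\label{grad}
L\eta+\tfrac12E\leq\tfrac\epsilon4\cF+R.
\end{equation}

Since $R\leq4(n-1)$, it follows from \eqref{Leta} and \eqref{grad} that
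$\cF+E\leq C$. Then $\lambda_2\leq C$ by \eqref{F}. As
$F_1\lambda_1^2\leq W-\lambda_1$ and $F_i\lambda_i^2\leq\lambda_i$, this improves
the bound on $R$ to
\[ R\leq\frac2G\Big(E\sum F_i\lambda_i^2\Big)^{\frac12}
    \leq\frac2G\big(2E(W-\lambda_1)\big)^{\frac12}\leq\frac CG. \]
For large $G$, \eqref{grad} now gives $L\eta\leq\frac\epsilon2\cF$. By
Lemma~\ref{lem-cone} and \eqref{unif}, $F_i\geq c$ for all $i$. Hence
$|\partial\eta|^2\leq E/c\leq C$ at $p$, which bounds $G$ and proves \eqref{C1}.

\section{The Laplacian estimate}\label{sec-lap}

Since $\lambda_1\leq W=\tr\chi+\Delta u\leq n\lambda_1$, it is enough to
estimate $\lambda_1$. Suppose that $e^\phi\lambda_1$ has its maximum at an
interior point $p$, with $\lambda_1(p)\geq1$. Take adapted coordinates centered
at $p$. After the substitution
\[ z_j\;\mapsto\;z_j-\tfrac12g_{1\bj1}(p)z_1^2-\sum_{i\geq2}g_{i\bj1}(p)z_1z_i \]
they are still adapted, and $g_{i\bj1}=g_{i\bj\bo}=0$ at $p$ for all $i,j$.

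We have $\fg_{1\bo}/g_{1\bo}\leq\lambda_1$, with equality at $p$. So
$\log\fg_{1\bo}-\log g_{1\bo}+\phi$ has a local maximum at $p$, where
\begin{equation}\label{max}
\frac{\fg_{1\bo i}}{\lambda_1}=g_{1\bo i}-\phi\eta_i,\qquad
L\log\fg_{1\bo}+\phi\,(L\eta+E)\leq C\cF.
\end{equation}
Let $f=\log\psi$ and apply $\partial_1\bar\partial_1$ to \eqref{eq}. At $p$ we
have $W_1=\sum\fg_{i\bi1}$ and $W_{1\bo}=\sum\fg_{i\bi1\bo}+O(W)$. Thus
\eqref{conc}, with $B_{i\bj}=\fg_{i\bj1}$, gives
\[ \sum F_i\fg_{i\bi1\bo}\geq\sum F_i\frac{|\fg_{i\bo1}|^2}{\lambda_1}+S+f_{1\bo}-C,
   \qquad S:=\sum_{i\geq2}F_i\frac{|\fg_{i\bi1}|^2}{\lambda_i}\geq0. \]
Partial derivatives of $u$ commute, so $\fg_{i\bi1\bo}=\fg_{1\bo i\bi}+O(1)$ and
$\fg_{i\bo1}=\fg_{1\bo i}+O(1)$. Therefore
\begin{align*}
L\log\fg_{1\bo}
&=\sum F_i\Big(\frac{\fg_{1\bo i\bi}}{\lambda_1}
   -\frac{|\fg_{1\bo i}|^2}{\lambda_1^2}\Big)\\
&\geq-\frac C{\lambda_1^2}\sum F_i|\fg_{1\bo i}|-C\cF+\frac{f_{1\bo}+S}{\lambda_1}.
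\end{align*}
Insert this in \eqref{max}, divide by $\phi$, and use
$C\lambda_1^{-1}\sum F_i|\eta_i|\leq E+C^2\lambda_1^{-2}\cF$. The result is
\begin{equation}\label{lap}
L\eta\leq C\Big(\frac1A+\frac1{\lambda_1^2}\Big)\cF-\frac{f_{1\bo}+S}{\phi\lambda_1}.
\end{equation}

If $C$ may depend on $|f|_{C^2}$, as it may in Theorem~\ref{thm-main}, then
$f_{1\bo}\geq-C\cF$. Fixing $A$ large, we see that either $\lambda_1(p)\leq C$ or
$L\eta\leq\frac\epsilon2\cF$. By Lemma~\ref{lem-cone}, $\lambda_1(p)\leq C$ in
either case, and \eqref{C2} follows.

The rest of this section is not needed for Theorem~\ref{thm-main}. We first
obtain the finer dependence on $\kappa=\psi^{1/(n-1)}$ stated in
Theorem~\ref{thm-global}. Since $1/\kappa\leq2\cF$ by \eqref{F},
\begin{equation}\label{kappa}
|f_1|\leq C\cF,\qquad
f_{1\bo}+\frac{|f_1|^2}{n-1}=(n-1)\frac{\kappa_{1\bo}}\kappa\geq-C\cF.
\end{equation}
Taylor's formula and $\kappa>0$ give $|\nabla\kappa|^2\leq C\kappa$ at any fixed
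distance from $\partial M$. This holds on all of $\bM$ if $M$ is closed, or if
$C$ may depend on $\inf_{\partial M}\psi$. In those cases $|f_1|^2\leq C\cF$, so
$f_{1\bo}\geq-C\cF$, and we conclude as before.

If instead $C$ may depend on $|\varphi|_{C^2}$, we use $S$. At $p$ we have
$\sum F_i\fg_{i\bi1}=f_1$ by \eqref{eq}, and $F_1|\fg_{1\bo1}|\leq\phi|\eta_1|$ by
\eqref{max}. Since $1/\lambda_i\geq F_i$,
\[ S\geq\frac{|f_1-F_1\fg_{1\bo1}|^2}{n-1}
    \geq\frac{|f_1|^2}{n-1}-2\phi|f_1||\eta_1|. \]
By \eqref{kappa}, $f_{1\bo}+S\geq-C(1+\phi|\eta_1|)\cF$. Now \eqref{lap} and
Lemma~\ref{lem-cone} give $\lambda_1(p)\leq C(1+|\partial u|(p))$. Hence
\eqref{C2} holds with $C\max|\nabla u|$ added on the right. This term can be
absorbed, because the linear $W^{2,r}$ estimate with $r>2n$ and interpolation
give
\[ \max|\nabla u|\leq\tau\max|\Delta u|+C_\tau(|u|_{C^0}+|\varphi|_{C^2})
   \quad\mbox{for every $\tau>0$}. \]
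Theorem~\ref{thm-global} is proved.

\begin{remark}\label{rem-ex}
Here is an example for Remark~\ref{rem-diff}(a). Let $r=|z|^2$ and let $\bM$ be
the set $\{r\leq1\}$ in the minimal resolution of $\mathbb C^2/\{\pm1\}$. For
$0<t\leq1$ the Eguchi-Hanson metrics
\[ \omega_t=\ddb\Phi_t,\qquad
   \Phi_t=\sqrt{r^2+t^2}+t\log\frac r{t+\sqrt{r^2+t^2}}, \]
all have the same volume form. Take $\omega=\omega_1$, $\chi=\frac{1+t}2\omega$
and $u=\frac12(\Phi_t-t\Phi_1)$. Then $\chi_u=\frac12(\omega+\omega_t)$ solves
the equation with $\psi=1$. As $t\to0$, both $|u|_{C^0}$ and
$\max_{\partial M}|\Delta u|$ stay bounded, but $W=1+\frac12(t+t^{-1})$ on
$\{r=0\}$. The function $\ul u=0$ satisfies the condition printed in \cite{GL}
uniformly in $t$, and satisfies \eqref{cone} only for $\epsilon\leq t/2$.
\end{remark}

\section{Second derivatives on the boundary}\label{sec-bdry}

We now assume the hypotheses of Theorem~\ref{thm-main}, and let
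$u\in C^\infty(\bM)$ be an admissible solution.

\begin{proposition}\label{prop}
We have $|u|_{C^1(\bM)}\leq C$, and $W\leq C$ on $\bM$.
\end{proposition}

Let $B>0$ be a form with $\det B\geq h\tr B$, and take a unitary frame whose
last vector is orthogonal to a hyperplane $H$. Hadamard's inequality gives
$\det B\leq B_{n\bn}\detH B$, so
\begin{equation}\label{had}
\detH B\geq h\Big(1+\frac{\tr_HB}{B_{n\bn}}\Big).
\end{equation}
This applies to $\chi_u$ and to $\chi_{\ul u}$. From $\chi_{\ul u}\leq C\omega$
and \eqref{sub} we get $\chi_{\ul u}\geq c\,\omega$, as in \eqref{unif}. Hence,
for a controlled $c_0>0$ and all $H$,
\begin{equation}\label{margin}
\detH\chi_{\ul u}\geq(1+2c_0)^{n-1}h.
\end{equation}
In particular \eqref{cone} holds with a controlled $\epsilon$.

By concavity and \eqref{sub}, $L\eta\geq0$. The maximum principle gives
$\ul u\leq u\leq\ol u$, where $\Delta\ol u=-\tr\chi$ and $\ol u=\varphi$ on
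$\partial M$. This bounds $u$ on $\bM$ and $\nabla u$ on $\partial M$, and then
\eqref{C1} gives $|u|_{C^1}\leq C$. By \eqref{C2}, it remains to bound $W$ on
$\partial M$.

Extend $\varphi$ smoothly to $\bM$. Let $\sigma$ be the distance to
$\partial M$, $\nu$ the interior unit normal, and
\[ s=(u-\varphi)_\nu,\qquad\mbox{so that}\quad
   d(u-\varphi)=s\,d\sigma\;\;\mbox{on $\partial M$}. \]
At $p\in\partial M$ we use coordinates $z_j=x_j+\sqrt{-1}y_j$ centered at $p$,
with $g_{i\bj}(p)=\delta_{ij}$ and $\nu(p)=\partial/\partial x_n$. They are
defined on a neighborhood $V$ of uniform size, and $D^2$ denotes the real
Hessian in these coordinates.

\begin{lemma}\label{lem-bdry}
Let $\beta,\gamma$ be real functions with $C^2(V)$ norms at most $K$, such that
\[ \beta s+\gamma\geq0\;\;\mbox{on $V\cap\partial M$, with equality at $p$}. \]
Then $D^2u(\xi,\nu)\geq-C(K)$ at $p$, for every real vector $\xi$ with
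$|\xi|\leq K$ and $d\sigma(\xi)=\beta(p)$.
\end{lemma}

\begin{proof}
Regard $\xi$ as a constant field. The function $\beta-\xi\sigma$ vanishes at $p$,
so it equals $\re\zeta(z)+O(|z|^2)$ for a complex linear function $\zeta$ with
bounded coefficients. The field
\[ X=\xi+(\re\zeta)\frac\partial{\partial x_n}+(\im\zeta)\frac\partial{\partial y_n}
    =\xi+2\re(\zeta\partial_n) \]
is the real part of a holomorphic field. Since $\sigma_{x_n}=1+O(|z|)$ and
$\sigma_{y_n}=O(|z|)$, we have $X\sigma=\beta+O(|z|^2)$. Put
$w=X(u-\varphi)+\gamma$. Then $w(p)=0$, $|w|\leq C$ and, by Lemma~\ref{lem-hol},
$|Lw|\leq C\cF$. On $V\cap\partial M$,
\[ w=s\,X\sigma+\gamma\geq-C|z|^2. \]

For the barrier let $\rho=\sigma+|z|^2$, $U=\{\rho<\delta\}\cap V\cap M$ and
\[ v=u-\ul u+2\delta\rho-\rho^2. \]
We take $\delta$ so small that $\ol U\subset V$ and $|\partial\rho|\geq\frac14$ on
$U$. Then $v(p)=0$, $v\geq\delta\rho$ on $\ol U$, and
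\[ Lv=-L\eta-2F^{i\bj}\rho_i\rho_{\bj}+2(\delta-\rho)L\rho. \]
The first two terms on the right are nonpositive. By Lemma~\ref{lem-cone} and
\eqref{unif}, at each point one of them is at most $-c\cF$. The third is at most
$C\delta\cF$. We fix $\delta$ so that $Lv\leq-\frac c2\cF$ in $U$.

On $\partial U$, either $\sigma=0$ and $v\geq\delta|z|^2$, or $v\geq\delta^2$.
So for a large constant $\Lambda$ we have $\Lambda v+w\geq0$ on $\partial U$ and
$L(\Lambda v+w)\leq0$ in $U$. Hence $\Lambda v+w\geq0$ in $U$. This function
vanishes at $p$, so $w_\nu(p)\geq-\Lambda v_\nu(p)\geq-C$. Finally,
$w_\nu(p)=D^2u(\xi,\nu)+O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Since $u-\varphi$ vanishes on $\partial M$, we have
$D^2(u-\varphi)=sD^2\sigma$ on $T_p\partial M$. This bounds the tangential
second derivatives. With $H=\ker\partial\sigma$ from now on, it also shows that
on $\partial M$
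\begin{equation}\label{tang}
\chi_u|_H=\big(\chi_\varphi+s\,\ddb\sigma\big)\big|_H
=\big(\chi_{\ul u}+(u-\ul u)_\nu\,\ddb\sigma\big)\big|_H.
\end{equation}
Lemma~\ref{lem-bdry} with $\beta=\gamma=0$, applied to $\pm\xi$ for tangent
$\xi$, bounds the mixed derivatives. So at a boundary point all entries of
$(\fg_{i\bj})$ are bounded, except possibly
$\fg_{n\bn}=\frac14D^2u(\nu,\nu)+O(1)$. Expanding the equation
$\det\fg_{i\bj}=hW$, we obtain
\[ (\detH\chi_u-h)\,\fg_{n\bn}=O(1). \]
It therefore suffices to show that
\[ m:=\min_{\partial M}\big(h^{-1}\detH\chi_u\big)^{\frac1{n-1}}\geq1+c. \]

We may assume that $m\leq1+c_0$. Let the minimum be attained at $p$, and let
$\mu_1,\dots,\mu_{n-1}$ be the eigenvalues of $\chi_u|_H$ at $p$. They are bounded
above, and their product is at least $h(p)$ by \eqref{had}. Hence
$c\leq\mu_\alpha\leq C$. Extend the corresponding eigenvectors to a unitary frame
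$e_1,\dots,e_{n-1}$ of $H$ on $V$ with controlled derivatives. For a real $(1,1)$
form $B$ define
\[ \ell(B)=\frac1{n-1}\Big(\frac{\mu_1\cdots\mu_{n-1}}h\Big)^{\frac1{n-1}}
   \sum_\alpha\frac{B_{i\bj}\,e_\alpha^i\ol{e_\alpha^j}}{\mu_\alpha}. \]
By the arithmetic-geometric mean and Hadamard inequalities,
$\ell(B)\geq(h^{-1}\detH B)^{1/(n-1)}$ for $B>0$, with equality for $B=\chi_u$ at
$p$. By \eqref{tang}, the functions
\[ \beta=\ell\big(\ddb\sigma\big),\qquad\gamma=\ell(\chi_\varphi)-m \]
satisfy $\beta s+\gamma=\ell(\chi_u)-m\geq0$ on $V\cap\partial M$, with equality
at $p$. Their $C^2$ norms are controlled. At $p$, by \eqref{tang} and
\eqref{margin},
\[ \beta\,(u-\ul u)_\nu=\ell(\chi_u)-\ell(\chi_{\ul u})\leq m-(1+2c_0)\leq-c_0. \]
Since $0\leq(u-\ul u)_\nu\leq C$, it follows that $\beta(p)\leq-c$.
Lemma~\ref{lem-bdry} with $\xi=\beta(p)\nu$ now gives $D^2u(\nu,\nu)\leq C$ at
$p$, so $\fg_{n\bn}(p)\leq C$. By \eqref{had},
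\[ m^{n-1}\geq1+\frac{\mu_1+\dots+\mu_{n-1}}{\fg_{n\bn}(p)}\geq1+c. \qedhere \]
\end{proof}

\section{Existence and uniqueness}\label{sec-exist}

We use the Evans-Krylov estimate \cite{Evans,Krylov} for Bellman equations, in
the following form; see Safonov~\cite{Safonov}.

\begin{theorem}\label{thm-EK}
Let $D_r\subset\mathbb R^d$ denote either the ball $\{|x|<r\}$ or the half ball
$\{|x|<r,\;x_d>0\}$. Let $v\in C^\infty(\ol{D_1})$ solve
\[ \inf_\tau\big(a_\tau^{jk}v_{x_jx_k}+b_\tau^jv_{x_j}+c_\tau\big)=0, \]
with $v=0$ on $\{x_d=0\}$ in the case of the half ball. Suppose that
$(a_\tau^{jk})\geq K^{-1}I$, and that $\sup|v|$ and the $C^2$ norms of all the
coefficients are at most $K$. Then $|v|_{C^{2,\alpha}(\ol{D_{1/2}})}\leq C$,
where $\alpha\in(0,1)$ and $C$ depend only on $d$ and $K$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $u\in C^\infty(\bM)$ be an admissible solution. By Proposition~\ref{prop} and
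\eqref{unif}, in each chart $(\fg_{i\bj})$ takes values in a controlled compact set
$\mathcal K$ of positive matrices. Put
$Q(z,P)=\log\det P-\log(g^{i\bj}(z)P_{i\bj})$ and
$Q^{i\bj}=\partial Q/\partial P_{i\bj}$. By concavity, \eqref{eq} can be written as
\[ \min_{P\in\mathcal K}\big\{Q(z,P)+Q^{i\bj}(z,P)(\chi_{i\bj}+u_{i\bj}-P_{i\bj})\big\}
   =\log(h\det g). \]
This is a uniformly elliptic Bellman equation with controlled smooth
coefficients. After subtracting $\varphi$ and flattening the boundary, we obtain
from Theorem~\ref{thm-EK} that
\begin{equation}\label{C2a}
|u|_{C^{2,\alpha}(\bM)}\leq C,\qquad\chi_u\geq c\,\omega.
\end{equation}
This includes the asserted $C^2$ bound.

For $0\leq t\leq1$ consider \eqref{dp} with $(\chi,\psi,\varphi)$ replaced by
\[ \big((1-t)\omega+t\chi,\;\psi^t,\;t\varphi\big). \]
The function $t\ul u$ corresponds to the positive form
$(1-t)\omega+t\chi_{\ul u}$, and it is a subsolution by the concavity of
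$\log\det-\log\tr$. So \eqref{C2a} holds uniformly in $t$. By Schauder theory,
admissible $C^{2,\alpha}(\bM)$ solutions are smooth on $\bM$.

The set of $t$ for which there is an admissible solution contains $0$, where
$u=0$ solves the problem. It is closed by \eqref{C2a}. It is open by the implicit
function theorem, since $L$ has no zeroth order term and is therefore invertible
with Dirichlet conditions. Hence it contains $t=1$.

Finally, we saw in Section~\ref{sec-bdry} that a solution lies above every
subsolution. Any two admissible solutions therefore coincide.
\end{proof}

\end{document}
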